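\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ab}{\mathbf A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lack of diamagnetism on convex domains]{Failure of strong diamagnetism for the Dirichlet-to-Neumann operator on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Helffer and Nicoleau that the lowest eigenvalue of the Dirichlet-to-Neumann operator with a uniform magnetic field increases with the field strength. In every dimension $d\geq3$, we exhibit a convex $C^{1,1}$ domain for which this eigenvalue has an unbounded sequence of strict local maxima. For $d=3$ the domain is a long cylinder closed by two hemispheres. We also obtain smooth, strictly convex domains with arbitrarily many local maxima.
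\end{abstract}

\maketitle

\section{Introduction}

\subsection{Magnetic Dirichlet-to-Neumann operator}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and let
\[
\Ab(x)=\tfrac12(-x_2,x_1,0,\dots,0).
\]
For $b>0$, the potential $b\Ab$ generates a uniform magnetic field of strength $b$. The magnetic Dirichlet-to-Neumann operator sends the boundary value of a solution of $(-i\nabla-b\Ab)^2u=0$ to its magnetic normal derivative. Its lowest eigenvalue, also called the lowest magnetic Steklov eigenvalue, is
\begin{equation}\label{eq:sigma}
\sigma(b,\Omega)=\min_{u\in H^1(\Omega)\setminus H^1_0(\Omega)}
\frac{\int_\Omega|(-i\nabla-b\Ab)u|^2\dd x}{\int_{\partial\Omega}|u|^2\dd S}.
\end{equation}
It is positive and depends continuously on $b$. One says that \emph{strong diamagnetism} holds if it is an increasing function of $b$.

\subsection{Strong diamagnetism}

Following questions raised in \cite{CGHP}, Helffer and Nicoleau \cite{HN} proved that strong diamagnetism holds for \eqref{eq:sigma} in the disc. They conjectured that it holds for every bounded domain of $\R^d$ in a uniform field \cite[Conjecture~6.3]{HN}. The strong field asymptotics in general domains of dimension two and three are studied in \cite{HKN}.

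The conjecture is modelled on what is known for the Neumann magnetic Laplacian. Its lowest eigenvalue is increasing for large $b$ in every smooth planar domain \cite{FH07} and in the ball of $\R^3$ \cite{FP}. L\'ena and Sundqvist \cite{LS} recently proved that it is increasing for all $b$ in the disc.

The known ways to destroy monotonicity use a hole in the domain, a non-uniform field or an electric potential \cite{Er,FS}, or a Robin condition so attractive that the ground state energy is large and negative \cite{KS}. In particular, flux oscillations are to be expected in thin rings, and the natural setting for the conjecture is that of convex domains. Its weakest form asks only for monotonicity on a half-line $(b_0,+\infty)$.

\subsection{Convex counterexamples}

We show that even this form is false. For $d\geq3$ and $\ell\geq1$, write $x=(x',x'')\in\R^2\times\R^{d-2}$ and consider the \emph{capsule}
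\begin{equation}\label{eq:capsule}
\Omega_\ell=\big\{x\in\R^d~:~|x'|^2+(|x''|-\ell)_+^2<1\big\}.
\end{equation}
It is convex and of class $C^{1,1}$. For $d=3$, it is a cylinder of radius $1$ and length $2\ell$, parallel to the field and closed by two hemispheres.

Three constants enter the statement. We denote by $j^2$ the lowest Dirichlet eigenvalue of the unit ball of $\R^{d-2}$, so that $j=\pi/2$ for $d=3$. We set
\begin{equation}\label{eq:alpha}
\alpha=\min_{\xi\in\R}\ \min_{f(0)=1}\int_0^\infty\big(|f'|^2+(t-\xi)^2|f|^2\big)\dd t,
\qquad
c_*=\int_0^\infty f_*^2\dd t-\frac1{4\alpha},
\end{equation}
where $f_*$ is the minimizer. We shall see that $c_*>0$.

\begin{theorem}\label{thm:main}
Let $d\geq3$. There exist $\ell_0\geq1$ and $n_0\in\mathbb N$ such that, for every $\ell\geq\ell_0$ and every integer $n\geq n_0$, the function $\sigma=\sigma(\cdot,\Omega_\ell)$ has a strict local maximum at a point $\beta_n=2n+\OO(\sqrt n)$. It is strictly decreasing on an interval with left endpoint $\beta_n$. The one-sided derivatives satisfy, as $n\to+\infty$ and uniformly in $\ell$,
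\begin{align}
\sigma'(\beta_n-)&=\big(\alpha+o(1)\big)\beta_n^{-1/2},\label{eq:left}\\
\sigma'(\beta_n+)&=-\frac{j^2}{\ell^2}\big(c_*+\OO(\ell^{-1})+o(1)\big)\beta_n^{-3/2}.\label{eq:right}
\end{align}
In particular, $\sigma(\cdot,\Omega_\ell)$ is not monotone on any half-line.
\end{theorem}

Smoothness and strict convexity do not restore monotonicity on $(0,+\infty)$.

\begin{theorem}\label{thm:smooth}
For every $d\geq3$ and $M\in\mathbb N$, there is a bounded convex domain $\Omega\subset\R^d$, with $C^\infty$ boundary and positive principal curvatures, such that $\sigma(\cdot,\Omega)$ is non-monotone and has a local maximum in each of $M$ disjoint open intervals.
\end{theorem}

\begin{remark}
The magnetic Laplacian with the attractive Robin term $-\gamma\int_{\partial\Omega}|u|^2$ has a negative eigenvalue exactly when $\gamma>\sigma(b,\Omega)$. Take $\gamma$ slightly smaller than $\sigma(\beta_n,\Omega_\ell)$. Then the Robin Laplacian on $\Omega_\ell$ is positive at the field $\beta_n$ and has a negative eigenvalue at a stronger field.
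\end{remark}

\begin{remark}
We do not decide whether $\sigma(\cdot,\Omega)$ is eventually increasing for every $C^\infty$ domain. Our results also leave open the case of convex planar domains, and the corresponding question for the Neumann Laplacian asked in \cite{LS}.
\end{remark}

Let us describe the mechanism. The disc is a borderline case. When the angular momentum of its ground state jumps from $n-1$ to $n$, the new eigenvalue branch starts with slope exactly zero. In the capsule, the rounded ends repel the ground state, which thus acquires a longitudinal kinetic energy close to $j^2/\ell^2$. This energy tilts the slope downwards, by an amount of order $b^{-3/2}$.

The difficulty is that the ground state penetrates into the ends over a length $b^{-1/3}$ which depends on $b$ and $n$. We can only bound the resulting contributions to the slope by $b^{-7/6}$, which is much larger than the effect we are after. They cancel at the jump. We control what remains by extending the penetration length holomorphically in all the parameters and applying Cauchy's estimates.

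\subsection{Structure of the paper}

Section~\ref{sec:models} deals with the half-line and the disc. In Section~\ref{sec:ball} we prove a lower bound in the ball, which expresses the repulsion by the ends. In Section~\ref{sec:eff} we replace the ends by an effective boundary condition, and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}. Theorem~\ref{thm:smooth} is proved in Appendix~\ref{sec:smooth}.

In Sections~\ref{sec:models}--\ref{sec:proof}, $b$ is large. The threshold for $b$, the constants $c,C>0$ and all remainders are uniform in $\ell\geq1$ and in the angular momentum. We use two classical facts (see \cite{LP,HM,FH}). The Dirichlet magnetic Laplacian in a planar domain is bounded below by $b$. If $U$ is the unit disc or the unit ball of $\R^3$, then for large $b$
\begin{equation}\label{eq:neumann}
\int_U|(-i\nabla-b\Ab)u|^2\dd x\geq cb\int_U|u|^2\dd x,\qquad u\in H^1(U).
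\end{equation}

\section{Model operators}\label{sec:models}

\subsection{The half-line}

We recall some properties of a well known model \cite{K,HN}. Let
\[
\mathfrak q_\xi(f)=\int_0^\infty\big(|f'|^2+(t-\xi)^2|f|^2\big)\dd t,\qquad
\lambda(\xi)=\min_{f(0)=1}\mathfrak q_\xi(f).
\]
The minimizer is unique and rapidly decaying, and $f'(0)=-\lambda(\xi)$. It satisfies $\big(f'^2-(t-\xi)^2f^2\big)'=-2(t-\xi)f^2$, so the Feynman--Hellmann formula gives
\[
\lambda'(\xi)=\xi^2-\lambda(\xi)^2.
\]
For $\xi\leq0$ we have $\lambda(\xi)>|\xi|$. Hence every critical point satisfies $\lambda=\xi>0$ and $\lambda''=2\xi>0$. There is a critical point, since $\lambda$ cannot be both decreasing and larger than $\xi$ on $\R$. Thus $\lambda$ has a unique critical point, which is a non-degenerate global minimum located at $\xi=\alpha$. Consequently,
\begin{equation}\label{eq:model}
\alpha|f(0)|^2\leq\big(1-cW(\xi)\big)\mathfrak q_\xi(f),\qquad W(\xi):=\min\big((\xi-\alpha)^2,1\big).
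\end{equation}
The choice $f=e^{-t}$, $\xi=\frac12$ shows that $\alpha\leq\frac58$. Finally,
\[
1=f_*(0)^2\leq2\|f_*\|\,\|f_*'\|<2\sqrt\alpha\,\|f_*\|,
\]
which proves that $c_*>0$.

\subsection{The disc}

For $m\in\Z$ and $R\in[\frac12,1]$, the magnetic energy of $f(r)e^{im\varphi}$ in the disc of radius $R$ is $2\pi$ times
\[
q^R_{m,b}(f)=\int_0^R\big(|f'|^2+v^2|f|^2\big)r\dd r,\qquad v=\frac mr-\frac{br}2.
\]
By \eqref{eq:neumann} and scaling, and by integrating $(r^2|f|^2)'$, we have
\begin{equation}\label{eq:basic}
q^R_{m,b}(f)\geq cb\|f\|^2,\qquad |f(R)|^2\leq C\big(\|f\|\,\|f'\|+\|f\|^2\big),
\end{equation}
with norms in $L^2(r\dd r)$. Set
\[
t=\frac{\sqrt b\,(R^2-r^2)}{2R},\qquad
\xi=\frac{R\sqrt b}{2}-\frac{m}{R\sqrt b},\qquad
G=\frac{r^2}{R^2}=1-\frac{2t}{R\sqrt b}.
\]
Then
\begin{equation}\label{eq:flat}
q^R_{m,b}(f)=R\sqrt b\int_0^{R\sqrt b/2}\big(G|\partial_tf|^2+G^{-1}(t-\xi)^2|f|^2\big)\dd t.
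\end{equation}

\begin{lemma}\label{lem:disc}
For all $m\in\Z$ and $R\in[\frac12,1]$,
\[
\alpha R\sqrt b\,|f(R)|^2\leq\big(1-cW(\xi)+Cb^{-2/5}\big)\,q^R_{m,b}(f).
\]
\end{lemma}

\begin{proof}
View $f$ as a function of $t$. Let $T=b^{1/10}$ and
\[
I=\int_0^T\big(|\partial_tf|^2+(t-\xi)^2|f|^2\big)\dd t.
\]
By \eqref{eq:flat}, $R\sqrt b\,I\leq(1+Cb^{-2/5})q^R_{m,b}(f)$.

If $|\xi|>T/4$, the potential is at least $cT^2$ on $(0,1)$. Then $|f|^2\leq CT^{-1}I$ at $t=0$, which is enough.

If $|\xi|\leq T/4$, the potential is at least $T^2/16$ on $(T/2,T)$. Take a quadratic partition of unity whose first function $\chi$ equals $1$ on $[0,T/2]$ and vanishes near $T$. The IMS formula gives $\mathfrak q_\xi(\chi f)\leq(1+CT^{-4})I$, and we apply \eqref{eq:model} to $\chi f$.
\end{proof}

For $E\geq0$, we define
\[
\Lambda_m(b,E)=\min_{f(1)=1}\big(q^1_{m,b}(f)+E\|f\|^2\big),\qquad N_m(b,E)=\|f_m\|^2,
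\]
where $f_m$ is the minimizer. It is the solution of
\begin{equation}\label{eq:ode}
-f''-r^{-1}f'+(v^2+E)f=0
\end{equation}
which is regular at $0$ and equals $1$ at $r=1$. It is positive, and $\Lambda_m=f_m'(1)$ is smooth in $(b,E)$. We have $\partial_Ef_m=-(H^{\rm D}+E)^{-1}f_m$, where $H^{\rm D}\geq b$ is the Dirichlet operator associated with $q^1_{m,b}$. Hence
\begin{equation}\label{eq:dE}
\partial_E\Lambda_m=N_m,\qquad|\partial_EN_m|\leq2b^{-1}N_m.
\end{equation}
Use $f_*$, cut off at $t=\sqrt b/4$, as a test function in \eqref{eq:flat} with $R=1$. Together with \eqref{eq:basic}, this gives, for $|\xi-\alpha|\leq1$ and $0\leq E\leq j^2$,
\begin{equation}\label{eq:upper}
\Lambda_m(b,E)\leq\big(\alpha+C|\xi-\alpha|\big)\sqrt b+C,\qquad N_m(b,E)\leq Cb^{-1/2}.
\end{equation}

\subsection{Two exact identities}

Identities of the following type go back to Saint-James \cite{SJ}. They are central in \cite{HL,HN,LS}, and the intertwining operator below is that of \cite{LS}.

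\begin{lemma}\label{lem:identities}
Let $m\geq1$ and $\eta=\frac b2-m$. At every point $(b,E)$,
\begin{align}
2b\,\partial_b\Lambda_m&=\eta^2-\Lambda_m^2+E(1-2N_m),\label{eq:scaling}\\
(\Lambda_m-\eta)(\Lambda_{m-1}+\eta+1)&=E+b(\Lambda_m-\Lambda_{m-1}).\label{eq:ladder}
\end{align}
\end{lemma}

\begin{proof}
By scaling, $y(r):=rf_m'(r)/f_m(r)$ equals $\Lambda_m(br^2,Er^2)$. By \eqref{eq:ode}, $ry'=r^2(v^2+E)-y^2$. At $r=1$ this is \eqref{eq:scaling}.

A direct computation shows that
\[
h=f_{m-1}'-\Big(\frac{m-1}r+\frac{br}2\Big)f_{m-1}
\]
is a regular solution of \eqref{eq:ode} with angular momentum $m$. Thus $h'(1)=\Lambda_mh(1)$. The equation for $f_{m-1}$ gives
\[
h(1)=\Lambda_{m-1}+\eta+1-b,\qquad h'(1)=\eta(\eta+1)+E-(b-\eta)\Lambda_{m-1},
\]
and \eqref{eq:ladder} follows.
\end{proof}

\section{A lower bound in the ball}\label{sec:ball}

Let $B$ be the unit ball of $\R^3$ and write $z=x_3$. For $u\in H^1(B)$, set
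\[
q_B(u)=\int_B|(-i\nabla-b\Ab)u|^2\dd x,\qquad
\mathcal D(u)=q_B(u)-\alpha\sqrt b\int_{\partial B}|u|^2\dd S.
\]

\begin{proposition}\label{prop:ball}
For large $b$ and all $u\in H^1(B)$,
\[
\mathcal D(u)\geq c\,b^{-1/3}q_B(u)+c\,b^{1/3}\int_{B\cap\{z=0\}}|u|^2\dd x'.
\]
\end{proposition}

The scale $b^{-1/3}$ is that of the Montgomery operator near the equator. It appears in the same way for the Neumann problem \cite{HM,FP} and for the Robin problem \cite[Appendix~A]{HKR}. We do not need sharp constants, and we argue directly.

\subsection{Two auxiliary estimates}

The first estimate is an uncertainty principle in the spirit of \cite{Fe}.

\begin{lemma}\label{lem:uncertainty}
For $b\geq1$, $a\geq0$ and $g\in H^1(\R)$ supported in $[-1,1]$,
\[
\int_\R\Big(|g'|^2+\min\big(b^2(z^2-a)^2,b\big)|g|^2\Big)\dd z\geq c\int_\R\big(b^{2/3}+b|z|\big)|g|^2\dd z.
\]
\end{lemma}

\begin{proof}
By symmetry we may work on $z\geq0$. Let $z_k=(k^2/b)^{1/3}$, and consider an interval $I=[z_k,z_{k+1}]$ with $z_k\leq1$, of length $h$. On $I$, the quantities $h^{-2}$, $bz_{k+1}$ and $b^{2/3}+bz$ are comparable, and they are at most $Cb$.

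On a subset of $I$ of measure at least $h/2$, we have both $|z-\sqrt a|\geq h/8$ and $z\geq z_{k+1}/4$. There the potential on the left is at least $ch^{-2}$. By Poincar\'e's inequality, the integral over $I$ on the left is at least $ch^{-2}\int_I|g|^2$. We sum over $k$.
\end{proof}

The second estimate adapts a splitting that is standard for the Neumann problem in a half-space \cite{FH}.

\begin{lemma}\label{lem:half}
Let $P\subset\R^3$ be a half-space, and let $\Ab_\vartheta$ generate a uniform field of unit strength making the angle $\vartheta\in[0,\frac\pi2]$ with $\partial P$. For compactly supported $u\in H^1(P)$,
\[
\int_P|(-i\nabla-b\Ab_\vartheta)u|^2\dd x\geq\Big(\alpha+\frac15\sin^2\vartheta\Big)\sqrt b\int_{\partial P}|u|^2\dd S.
\]
\end{lemma}

\begin{proof}
By scaling we take $b=1$. After a change of gauge and a partial Fourier transform, it suffices to consider, for $\zeta\in\R$,
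\[
\int_{t>0}\big(|u_t|^2+|u_y|^2+V^2|u|^2\big)\dd y\dd t,\qquad V=t\cos\vartheta-y\sin\vartheta-\zeta.
\]
The harmonic oscillator in $y$ gives
\[
\int\big(|u_y|^2+\sin^2\vartheta\,V^2|u|^2\big)\geq\sin^2\vartheta\int|u|^2.
\]
Hence the form is at least
\[
\cos^2\vartheta\int\big(|u_t|^2+V^2|u|^2\big)+\sin^2\vartheta\int\big(|u_t|^2+|u|^2\big)
\geq\big(\alpha\cos^{5/2}\vartheta+\sin^2\vartheta\big)\int_{t=0}|u|^2.
\]
We conclude with $\cos^{5/2}\vartheta\geq1-\frac54\sin^2\vartheta$ and $\alpha\leq\frac58$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ball}}

\subsubsection{Near the equator}
Suppose that $u$ is supported in $\{|z|\leq\varepsilon\}$, where $\varepsilon\leq\frac12$ will be fixed below. We may assume that $u=f(r,z)e^{im\varphi}$, and we omit the common factor $2\pi$. Put $R=R(z)=\sqrt{1-z^2}$ and
\[
p(z)=q^{R}_{m,b}\big(f(\cdot,z)\big),\qquad
\tilde f(\varrho,z)=f(R\varrho,z),\qquad
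\nu(z)=\int_0^1|\tilde f(\varrho,z)|^2\varrho\dd\varrho.
\]
The area element of the sphere is $\mathrm d\varphi\dd z$, so
\[
\mathcal D(u)=\|\partial_zf\|^2+\int\big(p(z)-\alpha\sqrt b\,|f(R,z)|^2\big)\dd z.
\]
Lemma~\ref{lem:disc} and \eqref{eq:basic} provide the two bounds
\begin{align*}
\alpha\sqrt b\,|f(R,z)|^2&\leq\big(1-cW+Cz^2+Cb^{-2/5}\big)p,\\
\alpha\sqrt b\,|f(R,z)|^2&\leq\tfrac12p+Cb\nu,
\end{align*}
where $W=W(\xi)$ now depends on $z$. Let $\rho=b^{-1/3}+|z|$ and $\tau\in(0,\frac12)$. We average these bounds with the weights $1-\tau\rho$ and $\tau\rho$. We also use $|\partial_z\tilde f|^2\leq2|\partial_zf|^2+Cz^2|\partial_rf|^2$ and $p\geq cb\nu$. This yields, with constants independent of $\tau$ and $\varepsilon$,
\begin{multline}\label{eq:equator}
\mathcal D(u)\geq\frac12\|\partial_zf\|^2+c\|\partial_z\tilde f\|^2+cb\int W\nu\dd z-C\tau b\int\rho\nu\dd z\\
+\int\Big(\frac\tau2\rho-Cz^2-Cb^{-2/5}\Big)p\dd z.
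\end{multline}

If $m\geq0$, then $\partial_R\xi\geq\sqrt b/2$. Hence $|\xi-\alpha|\geq\frac{\sqrt b}2|R-R_0|$ on $[\frac12,1]$ for some $R_0$ in this interval. With $a=1-R_0^2$, we get
\[
bW\geq c\min\big(b^2(z^2-a)^2,b\big).
\]
If $m<0$, then $W=1$ and this bound holds with $a=0$. Apply Lemma~\ref{lem:uncertainty} to $\tilde f(\varrho,\cdot)$ and integrate in $\varrho$. We can then fix $\tau$ so small that the fourth term in \eqref{eq:equator} is absorbed by half of the second and third.

Next we fix $\varepsilon$ so small that the last parenthesis in \eqref{eq:equator} exceeds $\tau\rho/4$ for large $b$. We obtain
\[
\mathcal D(u)\geq c\big(b^{-1/3}q_B(u)+\|\partial_z\tilde f\|^2+b^{2/3}\|\tilde f\|^2\big).
\]
The last two terms control $b^{1/3}\nu(0)$. This proves the proposition for such $u$.

\subsubsection{Away from the equator}
Suppose that $u$ is supported in $\{|z|\geq\varepsilon/2\}$. We use a quadratic partition of unity at the scale $b^{-3/8}$, with IMS error $Cb^{3/4}\|u\|^2$. The pieces that do not meet $\partial B$ have non-negative energy and no boundary term.

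On each remaining piece we flatten the boundary. The metric and the measures are then Euclidean up to factors $1+\OO(b^{-3/8})$. The magnetic potential differs by $\OO(b^{1/4})$ from its affine part. That part generates a uniform field of strength $b$, whose angle with the boundary satisfies $\sin\vartheta\geq\varepsilon/3$. We use $|X+Y|^2\geq(1-b^{-1/4})|X|^2-b^{1/4}|Y|^2$ and Lemma~\ref{lem:half}, and sum over the pieces:
\[
q_B(u)+Cb^{3/4}\|u\|^2\geq(1-Cb^{-1/4})\Big(\alpha+\frac{\varepsilon^2}{45}\Big)\sqrt b\int_{\partial B}|u|^2\dd S.
\]
By \eqref{eq:neumann}, this gives $\mathcal D(u)\geq c\,q_B(u)$ for large $b$.

\subsubsection{Conclusion}
Take a fixed partition $\chi_1(z)^2+\chi_2(z)^2=1$ subordinate to these two regions. Then
\[
\mathcal D(u)\geq\mathcal D(\chi_1u)+\mathcal D(\chi_2u)-C\|u\|^2,\qquad
q_B(\chi_1u)+q_B(\chi_2u)\geq q_B(u).
\]
Since $\|u\|^2\leq Cb^{-1}q_B(u)$, the proposition follows.\qed

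\section{Effective boundary condition at the ends}\label{sec:eff}

\subsection{Preliminaries}

Let $\sigma_m(b)$ be the minimum in \eqref{eq:sigma}, for $\Omega=\Omega_\ell$, over the functions of angular momentum $m$ in the variable $x'$. Then $\sigma(b)=\min_{m\in\Z}\sigma_m(b)$. We call $m$ \emph{active} at $b$ if $\sigma_m(b)=\sigma(b)$.

Replacing the profile of a test function by its quadratic mean over the spheres $\{|x''|=z\}$ does not increase the quotient. We may therefore restrict ourselves to functions $f(r,z)e^{im\varphi}$, with $r=|x'|$ and $z=|x''|$. The variables $(r,z)$ range over the \emph{cylinder} $(0,1)\times(0,\ell)$ and the \emph{end}, which is a quarter of a disc in $\{z\geq\ell\}$. Up to a constant factor, the volume element is
\[
r\,\omega(z)\dd r\dd z,\qquad\omega(z)=(z/\ell)^{d-3}.
\]
All integrals and norms below carry the weight $r\omega$. We write
\[
q(f)=\int\big(|\nabla f|^2+v^2|f|^2\big),
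\]
and we let $\|f\|_\partial$ be the $L^2$ norm on the curve that corresponds to $\partial\Omega_\ell$. From \eqref{eq:basic} on the cylinder, and from \eqref{eq:neumann} and the trace inequality in $B$ on the end, we get
\begin{equation}\label{eq:basic2}
\|f\|^2\leq Cb^{-1}q(f),\qquad\|f\|_\partial^2\leq C\|f\|\,q(f)^{1/2}.
\end{equation}
These bounds hold on each of the two parts separately.

\begin{lemma}\label{lem:end}
Fix $C_0>0$. For large $b$, all $m\in\Z$ and all $s\leq\alpha\sqrt b+C_0$,
\[
\big(q(f)-s\|f\|_\partial^2\big)_{\rm end}\geq c\,b^{2/3}\|f\|^2_{\rm end}+c\,b^{1/3}\|f(\cdot,\ell)\|^2_{L^2(r\dd r)}.
\]
\end{lemma}

\begin{proof}
Let $F=\omega^{1/2}f$ and $u=F(r,\ell+|x_3|)e^{im\varphi}\in H^1(B)$. Since $\omega'/\omega$ is bounded on the end, \eqref{eq:neumann} gives $4\pi q(f)_{\rm end}=(1+\OO(b^{-1/2}))q_B(u)$. Also $C_0\|u\|^2_{L^2(\partial B)}\leq Cb^{-1/2}q_B(u)$. Both errors are absorbed by the term $cb^{-1/3}q_B(u)$ in Proposition~\ref{prop:ball}. We conclude by \eqref{eq:neumann}.
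\end{proof}

From now on we take $m$ and $\eta=\frac b2-m$ as independent parameters. For $w=(m,\eta,s)\in\C^3$, let
\[
v_w=m\Big(\frac1r-r\Big)-\eta r.
\]
We introduce two symmetric bilinear forms, a transverse one and a full one:
\begin{align*}
t_w(f,h)&=\int_0^1\big(f'h'+v_w^2fh\big)r\dd r-sf(1)h(1),\\
Q_w(f,h)&=\int\big(\nabla f\cdot\nabla h+v_w^2fh\big)-s\int_\partial fh.
\end{align*}
Their domains consist of the functions for which $\nabla f$ and $f/r$ are square integrable, and they do not depend on $w$. For real $w$ we work with real functions and write $Q_w(f)=Q_w(f,f)$. We denote by $\mu_w$ the lowest eigenvalue of $t_w$ in $L^2(r\dd r)$, and by $\phi_w$ its positive normalized eigenfunction.

\begin{lemma}\label{lem:apriori}
Let $n$ be active at $b$, and set $\eta_0=\frac b2-n$ and $w_0=(n,\eta_0,\sigma(b))$. Then $Q_{w_0}\geq0$ and
\begin{gather*}
\sigma(b)\leq\alpha\sqrt b+C,\qquad-j^2\ell^{-2}\leq\mu_{w_0}<0,\\
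\sigma(b)=(\alpha+o(1))\sqrt b,\qquad\eta_0=(\alpha+o(1))\sqrt b.
\end{gather*}
\end{lemma}

\begin{proof}
The inequality $Q_{w_0}\geq0$ is the definition of $\sigma(b)$. Let $g_0(z)$ be the Dirichlet ground state of $\{|x''|<\ell\}$, extended by zero. Testing with products $f(r)g_0(z)$ gives $\mu_{w_0}\geq-j^2\ell^{-2}$, and also $\sigma(b)\leq\Lambda_m(b,j^2\ell^{-2})$ for every $m$. Choosing $m$ with $|\xi-\alpha|\leq b^{-1/2}$ in \eqref{eq:upper}, we get the upper bound on $\sigma(b)$.

The form $Q_{w_0}$ vanishes at a ground state $f$. If we had $\mu_{w_0}\geq0$, Lemma~\ref{lem:end} would force $f=0$ on the end and $\partial_zf=0$ on the cylinder, hence $f=0$. Thus $\mu_{w_0}<0$, that is, $\Lambda_n(b,0)<\sigma(b)$. Lemma~\ref{lem:disc} with $R=1$ now gives $\sigma(b)\geq(\alpha-o(1))\sqrt b$ and $W(\eta_0/\sqrt b)=o(1)$.
\end{proof}

In the rest of this section, $b$, $n$ and $w_0$ are as in Lemma~\ref{lem:apriori}. For $\epsilon\in(0,1)$, consider the polydisc
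\[
\mathcal P_\epsilon=\big\{w\in\C^3:\ |m-n|<\epsilon b^{2/3},\ \ |\eta-\eta_0|<\epsilon b^{1/3},\ \ |s-\sigma(b)|<\epsilon b^{1/6}\big\}.
\]
Our goal is the following exact reduction to the disc.

\begin{proposition}\label{prop:eff}
There exist $\epsilon>0$, independent of $b$, $n$ and $\ell$, and a holomorphic function $\EE$ on $\mathcal P_\epsilon$ such that
\begin{equation}\label{eq:Ebound}
|\EE(w)-j^2\ell^{-2}|\leq Cb^{-1/3}\ell^{-3}.
\end{equation}
For real $w$, we have $0<\EE(w)<j^2\ell^{-2}$. If moreover $m$ is an integer and $b'=2(m+\eta)$, then
\begin{equation}\label{eq:sign}
\operatorname{sgn}\big(\sigma_m(b')-s\big)=\operatorname{sgn}\big(\Lambda_m(b',\EE(w))-s\big),
\end{equation}
with the convention $\operatorname{sgn}0=0$.
\end{proposition}

\subsection{Complex perturbations}

Set $\|f\|_*^2=Q_{w_0}(f,\bar f)+b^{2/3}\|f\|^2$. We use the same notation for the transverse norm built from $t_{w_0}$. By Lemma~\ref{lem:apriori} and the trace inequalities, we have in both cases
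\begin{equation}\label{eq:star}
b^{2/3}\|f\|^2+b^{-1/3}q(f)\leq C\|f\|_*^2.
\end{equation}
Here $q$ is taken at $(n,b)$, and it stands for $q^1_{n,b}$ in the transverse case.

\begin{lemma}\label{lem:pert}
For $w\in\mathcal P_\epsilon$, we have
\[
|Q_w(f,h)-Q_{w_0}(f,h)|\leq C\epsilon\|f\|_*\|h\|_*.
\]
The same estimate holds for $t_w$.
\end{lemma}

\begin{proof}
The proof is the same for both forms. Put $y=\frac1r-r$ and $v_0=v_{w_0}$, so that
\[
v_w=v_0+(m-n)y-(\eta-\eta_0)r.
\]
We have $ny=v_0+\eta_0r$, with $n\sim b/2$ and $\eta_0=\OO(\sqrt b)$. Hence $\|yf\|\leq Cb^{-1}q(f)^{1/2}$. We also have $\|f\|_\partial^2\leq Cb^{-1/2}q(f)$. By \eqref{eq:star}, these bounds control all the terms of $Q_w-Q_{w_0}$ except $-2(\eta-\eta_0)\int rv_0fh$.

For that term we use positivity at two real points. Let $w_\pm=w_0\pm(0,b^{1/3},0)$. They correspond to the fields $b_\pm=b\pm2b^{1/3}$, and $\sigma(b)\leq\alpha\sqrt{b_\pm}+C$. By Lemmas~\ref{lem:disc} and~\ref{lem:end}, for real $f$,
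\[
Q_{w_0}(f)\mp2b^{1/3}\int rv_0f^2+b^{2/3}\|rf\|^2=Q_{w_\pm}(f)\geq-Cb^{-2/5}q(f).
\]
Therefore $b^{1/3}\big|\int rv_0f^2\big|\leq C\|f\|_*^2$. We conclude by polarization.
\end{proof}

Let $T_w$ be the operator associated with $t_w$. The second eigenvalue of $T_{w_0}$ is at least $b$, because the condition $f(1)=0$ has codimension one. Thus
\[
\big\|(T_{w_0}+b^{2/3})(T_{w_0}-\zeta)^{-1}\big\|\leq C\qquad\text{for }|\zeta|=b^{2/3}.
\]
For small $\epsilon$, Lemma~\ref{lem:pert} and the Neumann series show that $(T_w-\zeta)^{-1}$ exists on this circle. It is holomorphic in $w\in\mathcal P_\epsilon$, and it differs from $(T_{w_0}-\zeta)^{-1}$ by at most $C\epsilon b^{-2/3}$ in norm. The associated Riesz projection has rank one \cite[Ch.~VII]{Ka}. Hence $\mu_w$ and $\phi_w$ extend holomorphically to $\mathcal P_\epsilon$, with $\int\phi_w^2\,r\dd r=1$ and
\begin{equation}\label{eq:phi}
|\mu_w-\mu_{w_0}|\leq C\epsilon b^{2/3},\qquad\|\phi_w-\phi_{w_0}\|\leq C\epsilon.
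\end{equation}

\subsection{Proof of Proposition~\ref{prop:eff}}

\subsubsection{Splitting of the quadratic form}
We project on the transverse ground state, as in the derivation of effective operators for the Robin Laplacian \cite{PP,HKR}. On the cylinder, write
\[
f=g(z)\phi_w(r)+f^\perp,\qquad g(z)=\int_0^1f(r,z)\phi_w(r)\,r\dd r.
\]
For real $w$, we have
\begin{equation}\label{eq:split}
Q_w(f)=\int_0^\ell\big(g'^2+\mu_wg^2\big)\omega\dd z+Q_w^{\rm rest}(f),
\end{equation}
where $Q_w^{\rm rest}(f)=Q_w(f^\perp)_{\rm cyl}+Q_w(f)_{\rm end}$. Changing $g$ while keeping $g(\ell)$ fixed does not affect $Q_w^{\rm rest}$.

For $w\in\mathcal P_\epsilon$, define a linear functional and, by polarization, a symmetric bilinear form:
\[
L_w(f)=g(\ell),\qquad
\widetilde Q_w(f,f)=Q_w(f,f)+(b^{2/3}-\mu_w)\int_0^\ell g^2\,\omega\dd z.
\]
By \eqref{eq:split}, the transverse spectral gap and Lemma~\ref{lem:end}, we have $\widetilde Q_{w_0}(f)\geq cb^{2/3}\|f\|^2$. Also $\widetilde Q_{w_0}\geq Q_{w_0}$. Hence $\widetilde Q_{w_0}$ is uniformly equivalent to $\|\cdot\|_*^2$.

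Lemmas~\ref{lem:end} and~\ref{lem:apriori} give $\|\partial_zf\|_{\rm cyl}\leq C\|f\|_*$. The trace inequality in $z$ on $(\ell-\frac12,\ell)$ then yields
\[
\|f(\cdot,\ell)\|_{L^2(r\dd r)}\leq Cb^{-1/6}\|f\|_*.
\]
Combining this with Lemma~\ref{lem:pert} and \eqref{eq:phi}, we find, in the norms induced by $\|\cdot\|_*$,
\begin{equation}\label{eq:norms}
\|\widetilde Q_w-\widetilde Q_{w_0}\|\leq C\epsilon,\qquad
\|L_{w_0}\|\leq Cb^{-1/6},\qquad
\|L_w-L_{w_0}\|\leq C\epsilon b^{-1/6}.
\end{equation}

\subsubsection{The penetration length}
For small $\epsilon$, the equation $\widetilde Q_w(F_w,\cdot)=L_w$ has a unique solution $F_w$, which is holomorphic in $w$. Let $\Gamma(w)=L_w(F_w)$. By \eqref{eq:norms},
\begin{equation}\label{eq:Gamma}
|\Gamma(w)|\leq Cb^{-1/3},\qquad|\Gamma(w)-\Gamma(w_0)|\leq C\epsilon b^{-1/3}.
\end{equation}
For real $w$, the form $\widetilde Q_w$ is positive definite. Thus $\Gamma(w)>0$, and \eqref{eq:split} gives
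\[
\frac1{\Gamma(w)}=\min_{g(\ell)=1}\widetilde Q_w(f)=\kappa+\mathcal R(w),
\]
where
\[
\kappa=\min_{g(\ell)=1}\int_0^\ell\big(g'^2+b^{2/3}g^2\big)\omega\dd z,\qquad
\mathcal R(w)=\min_{g(\ell)=1}Q_w^{\rm rest}(f).
\]
The test function $g=\exp(b^{1/3}(z-\ell))$ shows that $\kappa\leq b^{1/3}$. Lemma~\ref{lem:end} gives $\mathcal R(w_0)\geq cb^{1/3}$. Therefore $1-\kappa\Gamma(w_0)\geq c$.

By \eqref{eq:Gamma}, we can fix $\epsilon$ so that $\operatorname{Re}(1-\kappa\Gamma)\geq c/2$ on $\mathcal P_\epsilon$. The function
\[
a(w)=\frac{\Gamma(w)}{1-\kappa\Gamma(w)}
\]
is then holomorphic on $\mathcal P_\epsilon$ and satisfies $|a|\leq Cb^{-1/3}$. For real $w$, it equals $1/\mathcal R(w)>0$.

\subsubsection{The effective operator}
Let $w$ be real. For a given $g$, the minimum of \eqref{eq:split} is attained and equals
\[
\int_0^\ell g'^2\,\omega\dd z+\frac{g(\ell)^2}{a(w)}+\mu_w\int_0^\ell g^2\,\omega\dd z.
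\]
The first two terms are the quadratic form of the radial Robin Laplacian on $\{|x''|<\ell\}$, with boundary condition $g+ag'=0$. Let $\EE(w)\in(0,j^2\ell^{-2})$ be its lowest eigenvalue.

Then $Q_w$ takes negative values if and only if $\mu_w+\EE(w)<0$. It is non-negative and vanishes at some $f\neq0$ if and only if $\mu_w+\EE(w)=0$. Here we use that $Q_w(f)=\widetilde Q_w(f)>0$ when $g=0$ and $f\neq0$. Thus, for integer $m$, the number $\sigma_m(b')-s$ has the sign of $\mu_w+\EE(w)$. By the definition of $\Lambda_m$, so does $\Lambda_m(b',\EE(w))-s$. This proves \eqref{eq:sign}.

Finally, let $J(|x''|)$ be the radial solution of $-\Delta J=J$ in $\R^{d-2}$ with $J(0)=1$. For $d=3$, $J=\cos$. The first zero $j$ of $J$ is simple. Hence the equation $J(\theta)+\tau\theta J'(\theta)=0$ has a solution $\theta(\tau)$, holomorphic near $\tau=0$, with $\theta(0)=j$. For real $w$ we have
\[
\EE(w)=\ell^{-2}\,\theta\big(a(w)/\ell\big)^2.
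\]
This formula provides the holomorphic extension of $\EE$ and the bound \eqref{eq:Ebound}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $n$ be active at $b$. To lighten the notation, we write $\sigma=\sigma(b)$, $\eta=\frac b2-n$ and
\[
E=\EE(w_0),\qquad N=N_n(b,E),\qquad S=\sigma-\eta,\qquad T=\sigma+\eta.
\]
By \eqref{eq:sign}, $\Lambda_n(b,E)=\sigma$. By Lemma~\ref{lem:apriori}, $T=(2\alpha+o(1))\sqrt b$. Cauchy's estimates and \eqref{eq:Ebound} give, on $\mathcal P_{\epsilon/2}$,
\begin{equation}\label{eq:cauchy}
|\partial_s\EE|\leq\frac{C}{b^{1/2}\ell^3},\qquad
|\partial_\eta\EE|\leq\frac{C}{b^{2/3}\ell^3},\qquad
|\partial_\eta^2\EE|+|\partial_m\EE|\leq\frac{C}{b\,\ell^3}.
\end{equation}

\subsection{Active angular momenta}

\begin{lemma}\label{lem:window}
We have $-1-Cb^{-1/2}\leq S\leq Cb^{-1/2}$. In particular, two distinct integers that are active at the same large $b$ are consecutive.
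\end{lemma}

\begin{proof}
Let $E_\pm=\EE(n\pm1,\eta\mp1,\sigma)$ and $\Lambda_\pm=\Lambda_{n\pm1}(b,E)$. Since $\sigma_{n\pm1}(b)\geq\sigma$, \eqref{eq:sign} gives $\Lambda_{n\pm1}(b,E_\pm)\geq\sigma$. By \eqref{eq:cauchy}, $|E_\pm-E|\leq Cb^{-2/3}$. Hence $\Lambda_\pm\geq\sigma-Cb^{-7/6}$, by \eqref{eq:dE} and \eqref{eq:upper}. The identity \eqref{eq:ladder}, with $m=n$ and $m=n+1$, now gives
\begin{align*}
S(\Lambda_-+\eta+1)&=E+b(\sigma-\Lambda_-)\leq C,\\
(S+1)T&=E+(b-T)(\Lambda_+-\sigma)\geq-C.
\end{align*}
The bounds on $S$ follow. Since $S=\sigma(b)-\frac b2+n$, the active integers lie in an interval of length less than $2$.
\end{proof}

Fix $b_0$ so large that all the above holds for $b\geq b_0$. Let $I_m$ be the set of $b\geq b_0$ at which $m$ is active. These sets are closed and cover $[b_0,+\infty)$. By Lemma~\ref{lem:apriori}, they are bounded and form a locally finite family.

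For every large $n$, the sets $\bigcup_{m<n}I_m$ and $\bigcup_{m\geq n}I_m$ are therefore closed and non-empty, and they cover the half-line. So they have a common point $\beta_n$. By Lemma~\ref{lem:window}, the active integers at $\beta_n$ are exactly $n-1$ and $n$. By Lemma~\ref{lem:apriori}, $\beta_n=2n+\OO(\sqrt n)$. Moreover,
\begin{equation}\label{eq:min}
\sigma(\cdot)=\min(\sigma_{n-1},\sigma_n)\qquad\text{near }\beta_n.
\end{equation}

\subsection{The slope of an active branch}

By \eqref{eq:upper} and \eqref{eq:cauchy}, $N\partial_s\EE=\OO(b^{-1})$. Hence the implicit function theorem applies, at $(b',s)=(b,\sigma)$, to the equation
\[
s=\Lambda_n\big(b',\EE(n,\tfrac{b'}2-n,s)\big).
\]
By \eqref{eq:sign}, its solution is $s=\sigma_n(b')$, which is thus smooth near $b$. We differentiate and use \eqref{eq:scaling}:
\begin{equation}\label{eq:slope}
2b\big(1+\OO(b^{-1})\big)\sigma_n'(b)=-ST+E(1-2N)+X,
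\end{equation}
where
\[
X:=bN\,\partial_\eta\EE(w_0)=\OO(b^{-1/6}\ell^{-3}).
\]

\begin{lemma}\label{lem:mass}
We have $\sqrt b\,N=\|f_*\|^2+o(1)$.
\end{lemma}

\begin{proof}
Write the minimizer for $\Lambda_n(b,E)$ as a function $f$ of the variable $t$ in \eqref{eq:flat}, with $R=1$. Then $f(0)=1$ and $\sqrt b\,N=\int f^2\dd t$. The integral in \eqref{eq:flat} is at most $\sigma/\sqrt b=\alpha+o(1)$, and $\xi=\alpha+o(1)$.

Along any sequence $b\to+\infty$, a subsequence of these functions converges weakly in $H^1$ on bounded intervals. The limit equals $1$ at the origin and satisfies $\mathfrak q_\alpha\leq\alpha$, so it is $f_*$. The bound $\int(t-\xi)^2f^2\dd t\leq C$ controls the tails, so the $L^2$ norms converge.
\end{proof}

\subsection{Cancellation at a crossing}

We now take $b=\beta_n$, and keep the notation $E_-$, $\Lambda_-$ from the proof of Lemma~\ref{lem:window}. Since $n-1$ is active, \eqref{eq:sign} gives $\Lambda_{n-1}(b,E_-)=\sigma$. Hence
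\[
\sigma-\Lambda_-=N_{n-1}(b,E')\,(E_--E)
\]
for some $E'$ between $E$ and $E_-$. We estimate the two factors. By Taylor's formula and \eqref{eq:cauchy},
\[
E_--E=\partial_\eta\EE(w_0)+\OO(b^{-1}\ell^{-3}).
\]
Differentiating \eqref{eq:ladder} with respect to $E$, we find
\[
b\big(N-N_{n-1}(b,E)\big)=N(\Lambda_-+\eta+1)+S\,N_{n-1}(b,E)-1=\OO(1).
\]
With \eqref{eq:dE}, this gives $N_{n-1}(b,E')=N+\OO(b^{-1})$. Therefore
\[
b(\sigma-\Lambda_-)=X+\OO(b^{-1/2}\ell^{-3}).
\]
In particular $\Lambda_-=\sigma+o(1)$, and \eqref{eq:ladder} becomes
\[
S\big(T+1+o(1)\big)=E+X+\OO(b^{-1/2}\ell^{-3}).
\]
It follows that $S=\OO(b^{-1/2})$ and
\[
ST=E+X-\big(1+o(1)\big)\frac ET+\OO(b^{-1/2}\ell^{-3}).
\]

We insert this into \eqref{eq:slope}. The terms $E+X$ cancel, and we are left with
\[
2b\big(1+\OO(b^{-1})\big)\sigma_n'(b)=E\Big(\frac{1+o(1)}T-2N\Big)+\OO(b^{-1/2}\ell^{-3}).
\]
Now $E=(1+o(1))j^2\ell^{-2}$ and $T=(2\alpha+o(1))\sqrt b$. By Lemma~\ref{lem:mass} and the definition of $c_*$,
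\[
\sigma_n'(\beta_n)=-\frac{j^2}{\ell^2}\big(c_*+\OO(\ell^{-1})+o(1)\big)\beta_n^{-3/2}.
\]
Since $c_*>0$, this is negative for $\ell\geq\ell_0$ and $n\geq n_0$, provided that $\ell_0$ and $n_0$ are large enough.

Formula \eqref{eq:slope} also applies to the active integer $n-1$. For it, $S$ and $T$ are replaced by $S-1$ and $T+1$, and the other terms on the right are $\OO(1)$. Thus
\[
\sigma_{n-1}'(\beta_n)=\big(\alpha+o(1)\big)\beta_n^{-1/2}>0.
\]
By \eqref{eq:min}, the function $\sigma(\cdot)$ coincides with $\sigma_{n-1}$ just to the left of $\beta_n$ and with $\sigma_n$ just to the right. Both branches are smooth. This proves \eqref{eq:left}, \eqref{eq:right} and Theorem~\ref{thm:main}.\qed

\appendix

\section{The strictly convex case}\label{sec:smooth}

We prove Theorem~\ref{thm:smooth}. Fix $\ell\geq\ell_0$. By Theorem~\ref{thm:main}, there are disjoint intervals $[b_i^-,b_i^+]\subset(0,+\infty)$ and points $b_i\in(b_i^-,b_i^+)$, for $1\leq i\leq M$, such that
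\begin{equation}\label{eq:triples}
\sigma(b_i,\Omega_\ell)>\max\big(\sigma(b_i^-,\Omega_\ell),\sigma(b_i^+,\Omega_\ell)\big).
\end{equation}

Every convex body is a Hausdorff limit of convex bodies with $C^\infty$ boundary and positive principal curvatures \cite[Section~3.4]{Sc}. Let $U_k$ be the interiors of such a sequence converging to $\overline{\Omega_\ell}$. Let $p_k$ and $p$ be the gauge functions of $U_k$ and $\Omega_\ell$. They are convex and $C^1$ outside the origin, and $p_k\to p$ locally uniformly. Hence their gradients converge uniformly on the unit sphere.

The maps $\Phi_k(x)=p(x)x/p_k(x)$ are therefore bi-Lipschitz from $\Omega_\ell$ onto $U_k$, and $\mathrm d\Phi_k\to\mathrm{Id}$ uniformly outside the origin. For fixed $b>0$, the numerator in \eqref{eq:sigma} is equivalent to the squared $H^1(\Omega_\ell)$ norm. Changing variables by $\Phi_k$, we get
\[
\sigma(b,U_k)\longrightarrow\sigma(b,\Omega_\ell).
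\]
For large $k$, the finitely many strict inequalities \eqref{eq:triples} thus hold with $U_k$ in place of $\Omega_\ell$. The continuous function $\sigma(\cdot,U_k)$ is then non-monotone on each interval $(b_i^-,b_i^+)$ and has a local maximum there.\qed

\end{document}
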